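\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gal}{Gal}

\title{Noether's problem for $A_6$ by diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that $k(x_1,\dots,x_6)^{A_6}$ is rational over every field $k$ of characteristic different from $2$. This contains Scavia's stable rationality theorem for $A_6$. The proof consists in diagonalizing one skew-symmetric matrix. It applies to every $A_n$, and it simplifies the recent argument of Scavia, Tschinkel and Zhang.
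\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, and let $G$ be a group of permutations of independent variables $x_1,\dots,x_n$. Noether's problem \cite{Noe18} asks whether $k(x_1,\dots,x_n)^G$ is rational, that is, purely transcendental over $k$. A weaker question is whether this field becomes rational after finitely many variables are adjoined. The answer to the weaker question depends only on $k$ and the abstract group $G$ \cite[Corollary~3.9]{CTS07}, and when it is positive one says that $B_kG$ is stably rational. Rationality can fail, as Swan \cite{Swa69} showed over $\mathbb Q$ and Saltman \cite{Sal84} over $\mathbb C$.

For the alternating groups, rationality is classical when $n\le4$ and is due to Maeda \cite{Mae89} when $n=5$. In degree six, Scavia \cite[Theorem~1.1]{Sca26} proved that
\begin{equation}\label{eq:scavia}
\text{$k(x_1,\dots,x_6)^{A_6}(t)$ is rational over $k$ if $2,-3\in k^{\times2}$,}
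\end{equation}
where $t$ is one more variable. He constructs a conic bundle structure on the quotient of a quadric threefold by $A_6$, and passes to the permutation representation by twisting and Springer's theorem. In characteristic zero, a result of Plans \cite{Pla09} then gives the stable rationality of $B_kA_7$. Very recently, Scavia, Tschinkel and Zhang \cite{STZ26} used the Calogero--Moser matrices to prove that $k(x_1,\dots,x_n)^{A_n}$ is rational for all $n$ and all $k$. Theirs is the simplest earlier proof of \eqref{eq:scavia} that we know.

The purpose of this note is to give a simpler proof of \eqref{eq:scavia}, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic different from $2$, and let $n\ge2$. Then $k(x_1,\dots,x_n)^{A_n}$ is rational over $k$. In particular, $k(x_1,\dots,x_6)^{A_6}(t)$ is rational, and $B_kA_6$ and $B_kA_7$ are stably rational.
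\end{theorem}

The hypothesis of \eqref{eq:scavia} forces $\operatorname{char}(k)\ne2$, so Theorem~\ref{thm:main} contains \eqref{eq:scavia} in full. Theorem~\ref{thm:main} is itself a case of \cite[Theorem~1]{STZ26}, which also covers characteristic $2$; our method does not.

The generators that we obtain behave well under translation of the variables, and this gives a further consequence.

\begin{corollary}\label{cor:proj}
Let $n\ge3$, assume that $2n\ne0$ in $k$, and let $W\subset k^n$ be the hyperplane of vectors with coordinate sum zero. Then $\PP(W)/A_n$ is rational over $k$.
\end{corollary}

For $n=6$ and $2,-3\in k^{\times2}$, the product of this quotient with $\PP^3$ is shown to be rational in \cite[Proposition~3.3]{Sca26}. The quotient is not considered in \cite{STZ26}.

We now describe the proof of Theorem~\ref{thm:main}. From here on $\operatorname{char}(k)\ne2$. Put $E\coloneqq k(x_1,\dots,x_n)$ and $m\coloneqq\lfloor n/2\rfloor$, and define $n\times n$ matrices $D$ and $L$ over $E$ by
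\[
D\coloneqq\diag(x_1,\dots,x_n),\qquad
L_{ii}\coloneqq0,\qquad
L_{ij}\coloneqq\frac1{x_i-x_j}\quad(i\ne j).
\]
If $J$ denotes the matrix all of whose entries are $1$, then
\begin{equation}\label{eq:commutator}
I+DL-LD=J.
\end{equation}
Since $L$ is skew-symmetric, its characteristic polynomial $\chi$ satisfies $\chi(-z)=(-1)^n\chi(z)$. We may therefore define $c_j,b_j\in E$ by
\[
\chi(z)=z^n+c_1z^{n-2}+\dots+c_mz^{n-2m},
\qquad
b_j\coloneqq\tr(DL^{2j}).
\]

\begin{theorem}\label{thm:symmetric}
We have $E^{S_n}=k(c_1,\dots,c_m,b_0,\dots,b_{n-m-1})$.
\end{theorem}

Theorem~\ref{thm:main} follows because $c_m$ is the square of an alternating function, which for even $n$ is the Pfaffian of $L$. To prove Theorem~\ref{thm:symmetric}, we write $D$ in an eigenbasis of $L$. By \eqref{eq:commutator}, its off-diagonal entries depend only on the eigenvalues of $L$, and its diagonal entries can then be read off from the $b_j$. Thus the $c_j$ and $b_j$ determine the characteristic polynomial $\prod_i(T-x_i)$ of $D$.

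The plan of combining \eqref{eq:commutator} with a characteristic polynomial, traces and a Pfaffian is that of \cite{STZ26}. There, however, the generators are built from $M=LD$. To recover $D$, one shows that $(1,\dots,1)$ is a cyclic vector for $M$, expresses the traces as moments of this vector, shows that the characteristic polynomial $g(z)$ of $M$ is prime to $g(z-1)$, and solves a Sylvester equation for endomorphisms of the quotient ring defined by $g$. As $M$ is not skew-symmetric, one also needs the matrix $2M+J-I$ and an identity relating its Pfaffian to $g$. These steps are used there even when $n=6$ and $k=\mathbb C$, and none of them occurs here. The uniqueness argument of \cite{STZ26} does not apply to $L$ itself, because the map $N\mapsto NL-LN$ has a kernel. Our observation is that in an eigenbasis of $L$ this kernel consists of the diagonal matrices, so that the traces supply exactly the missing information.

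The change of basis (Lemma~\ref{lem:dual}) is the classical self-duality of the Calogero--Moser system \cite{KKS78,Rui88,Wil98}; we include its proof. For odd $n$, the matrix $L$ also underlies Mestre's construction of $A_n$-extensions \cite{Mes90}. The proofs below use only linear algebra and elementary field theory.

\section{Proof of Theorem~\ref{thm:symmetric}}

\subsection{Diagonalizing \texorpdfstring{$L$}{L}}

Let $\lambda_1,\dots,\lambda_n$ be the roots of $\chi$ in an algebraic closure $\overline E$ of $E$.

\begin{lemma}\label{lem:distinct}
The $\lambda_i$ are pairwise distinct.
\end{lemma}

\begin{proof}
It suffices to find a specialization of $L$ with distinct eigenvalues, for then the discriminant of $\chi$ is nonzero. Let $s$ be a new variable, and let $L_s$ be obtained from $L$ by substituting $(1+s)x_{2j}$ for $x_{2j-1}$, for $1\le j\le m$. The entries of $sL_s$ in positions $(2j-1,2j)$ and $(2j,2j-1)$ are $1/x_{2j}$ and $-1/x_{2j}$, and all its other entries vanish at $s=0$. At $s=0$, the characteristic polynomial of $sL_s$ thus becomes
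\[
z^{n-2m}\prod_{j=1}^m\bigl(z^2+x_{2j}^{-2}\bigr),
\]
which has distinct roots because $\operatorname{char}(k)\ne2$. Hence $sL_s$ has distinct eigenvalues, and so does $L_s$.
\end{proof}

\begin{lemma}\label{lem:dual}
There is a basis of $\overline E^{\,n}$ in which $L$ has matrix $\diag(\lambda_1,\dots,\lambda_n)$ and the matrix $(d_{ij})$ of $D$ satisfies
\[
d_{ij}=\frac1{\lambda_j-\lambda_i}\qquad(i\ne j).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:distinct}, there is a basis in which $L$ has matrix $\diag(\lambda_1,\dots,\lambda_n)$. If $(d_{ij})$ is the matrix of $D$ in any such basis, then by \eqref{eq:commutator} the matrix of $J$ has entries
\[
\delta_{ij}+(\lambda_j-\lambda_i)d_{ij}.
\]
This matrix has rank one and its diagonal entries are $1$, so its entries are of the form $u_i/u_j$ with $u_1,\dots,u_n\in\overline E^{\times}$. After multiplying the $i$-th basis vector by $u_i$ for every $i$, all of them are equal to $1$.
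\end{proof}

\subsection{Proof of Theorem~\ref{thm:symmetric}}

Let $K\coloneqq k(c_1,\dots,c_m,b_0,\dots,b_{n-m-1})$. Permuting the variables conjugates $D$ and $L$ by one and the same permutation matrix, so $K\subset E^{S_n}$.

For the other inclusion, note that $\chi\in K[z]$ is separable by Lemma~\ref{lem:distinct}, so $K'\coloneqq K(\lambda_1,\dots,\lambda_n)$ is Galois over $K$. Transposition gives $\tr(DL^r)=(-1)^r\tr(DL^r)$, so this trace is zero for odd $r$. Computing traces in the basis of Lemma~\ref{lem:dual}, we find
\begin{equation}\label{eq:vandermonde}
\sum_{i=1}^n\lambda_i^r\,d_{ii}=\tr(DL^r)\in K\qquad(0\le r<n).
\end{equation}
This is an invertible Vandermonde system for the $d_{ii}$. Hence all the $d_{ij}$ lie in $K'$.

Let $\gamma\in\Gal(K'/K)$, and write $\gamma(\lambda_i)=\lambda_{\pi(i)}$ with $\pi\in S_n$. Applying $\gamma$ to \eqref{eq:vandermonde} and using the uniqueness of the solution, we get $\gamma(d_{ii})=d_{\pi(i)\pi(i)}$. By Lemma~\ref{lem:dual}, we also have $\gamma(d_{ij})=d_{\pi(i)\pi(j)}$ for $i\ne j$. Thus $\gamma$ conjugates $(d_{ij})$ by a permutation matrix, and so fixes its characteristic polynomial. Therefore
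\[
\prod_{i=1}^n(T-x_i)=\det(TI-D)=\det\bigl(TI-(d_{ij})\bigr)\in K[T].
\]
So $K$ contains the elementary symmetric functions, and $K=E^{S_n}$. \qed

\section{Proof of Theorem~\ref{thm:main}}

Recall that the Pfaffian of a skew-symmetric matrix $U$ of even size satisfies $\Pf(U)^2=\det U$, and $\Pf(PUP^{\mathsf T})=\det(P)\Pf(U)$ for every square matrix $P$ of the same size.

\begin{lemma}\label{lem:pfaffian}
There is $p\in E$ such that $p^2=c_m$ and $\sigma(p)=\sgn(\sigma)p$ for all $\sigma\in S_n$.
\end{lemma}

\begin{proof}
We have $\sigma(L)=PLP^{\mathsf T}$ for a permutation matrix $P$ of determinant $\sgn(\sigma)$. If $n$ is even, then $c_m=\det L$, and we take $p\coloneqq\Pf(L)$. This is the only case needed for $A_6$.

If $n$ is odd, put $e\coloneqq(1,\dots,1)^{\mathsf T}$ and
\[
p\coloneqq\Pf\begin{pmatrix}L&e\\-e^{\mathsf T}&0\end{pmatrix}.
\]
Then $\sigma(p)=\sgn(\sigma)p$ because $Pe=e$. The adjugate $\adj(L)$ commutes with $L$, so $\tr((DL-LD)\adj(L))=0$, and \eqref{eq:commutator} gives
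\[
p^2=e^{\mathsf T}\adj(L)\,e=\tr(J\adj(L))=\tr(\adj(L))=\chi'(0)=c_m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $E^{S_n}$ has transcendence degree $n$ over $k$, the $n$ generators in Theorem~\ref{thm:symmetric} are algebraically independent. In particular $c_m\ne0$, so the element $p$ of Lemma~\ref{lem:pfaffian} lies in $E^{A_n}$ but not in $E^{S_n}$. As $[E^{A_n}:E^{S_n}]=2$ and $c_m=p^2$, we obtain
\begin{equation}\label{eq:generators}
E^{A_n}=E^{S_n}(p)=k(p,c_1,\dots,c_{m-1},b_0,\dots,b_{n-m-1}).
\end{equation}
This field has transcendence degree $n$ and is generated by $n$ elements, so it is rational over $k$.
\end{proof}

\begin{remark}
For $n=6$, Newton's identities give $\tr(L^2)=-2c_1$ and $\tr(L^4)=2c_1^2-4c_2$. Thus $k(x_1,\dots,x_6)^{A_6}$ is freely generated over $k$ by
\[
\Pf(L),\quad\tr(L^2),\quad\tr(L^4),\quad\tr(D),\quad\tr(DL^2),\quad\tr(DL^4).
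\]
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:proj}]
As $n\ne0$ in $k$, the representation $W$ is isomorphic to $k^n/k(1,\dots,1)$. We may therefore identify $k(\PP(W))$ with the field $F\subset E$ of rational functions in the differences $x_i-x_j$ which are homogeneous of degree $0$.

Since $\tr(L^{2j})\in k[c_1,\dots,c_m]$, we may replace each $b_j$ with $j\ge1$ in \eqref{eq:generators} by
\[
b_j'\coloneqq b_j-\frac{b_0}{n}\tr(L^{2j})=\tr\Bigl(\bigl(D-\tfrac{b_0}{n}I\bigr)L^{2j}\Bigr).
\]
Now every generator except $b_0$ is a homogeneous rational function of the differences $x_i-x_j$, and $b_1'$ has degree $-1$. Multiply each of the $n-2$ generators other than $b_0$ and $b_1'$ by the power of $b_1'$ which makes its degree $0$. The resulting elements generate a rational subfield $F_0\subset F^{A_n}$ of transcendence degree $n-2$, and $E^{A_n}=F_0(b_0,b_1')$. The field $F^{A_n}$ is algebraic over $F_0$ and lies in this purely transcendental extension of $F_0$. Hence $F^{A_n}=F_0$.
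\end{proof}

\begin{thebibliography}{KKS78}

\bibitem[CTS07]{CTS07}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group)}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai, 2007, 113--186.

\bibitem[KKS78]{KKS78}
D. Kazhdan, B. Kostant and S. Sternberg, \emph{Hamiltonian group actions and dynamical systems of Calogero type}, Comm. Pure Appl. Math. \textbf{31} (1978), 481--507.

\bibitem[Mae89]{Mae89}
T. Maeda, \emph{Noether's problem for $A_5$}, J. Algebra \textbf{125} (1989), 418--430.

\bibitem[Mes90]{Mes90}
J.-F. Mestre, \emph{Extensions r\'eguli\`eres de $\mathbb Q(T)$ de groupe de Galois $\tilde A_n$}, J. Algebra \textbf{131} (1990), 483--495.

\bibitem[Noe18]{Noe18}
E. Noether, \emph{Gleichungen mit vorgeschriebener Gruppe}, Math. Ann. \textbf{78} (1918), 221--229.

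\bibitem[Pla09]{Pla09}
B. Plans, \emph{On Noether's problem for central extensions of symmetric and alternating groups}, J. Algebra \textbf{321} (2009), 3704--3713.

\bibitem[Rui88]{Rui88}
S. N. M. Ruijsenaars, \emph{Action-angle maps and scattering theory for some finite-dimensional integrable systems.~I}, Comm. Math. Phys. \textbf{115} (1988), 127--165.

\bibitem[Sal84]{Sal84}
D. J. Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\bibitem[Sca26]{Sca26}
F. Scavia, \emph{Noether's problem for $A_6$ and $A_7$}, arXiv:2609.15163 (2026).

\bibitem[STZ26]{STZ26}
F. Scavia, Y. Tschinkel and Z. Zhang, \emph{Noether's problem for alternating groups}, arXiv:2612.15264 (2026).

\bibitem[Swa69]{Swa69}
R. G. Swan, \emph{Invariant rational functions and a problem of Steenrod}, Invent. Math. \textbf{7} (1969), 148--158.

\bibitem[Wil98]{Wil98}
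G. Wilson, \emph{Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent. Math. \textbf{133} (1998), 1--41.

\end{thebibliography}

\end{document}
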